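\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\overline{X}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[On quotients of bounded domains and an infinite product]
{On subvarieties of quotients of bounded domains, through an infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}

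\begin{abstract}
Cadorel, Diverio and Guenancia proved that the subvarieties of a quotient of a
bounded domain which are not contained in the branch locus are of log general
type in an orbifold sense. We give a short proof of this theorem, and of the
bigness criterion behind it, in their full generality. The required
pluricanonical forms are the Taylor coefficients of an infinite product. The
proof of the criterion uses only elementary function theory, and it shows that
no K\"ahler hypothesis is needed there.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain, let $\Gamma$ be a group of automorphisms
acting properly discontinuously on it, and put $X=\Gamma\backslash\Omega$. When
the action is free and cocompact, $X$ is Kobayashi hyperbolic, and a conjecture
of Lang \cite{Lan86} predicts that all its subvarieties are of general type.
Boucksom and Diverio \cite{BD21} confirmed this prediction. For other actions it
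may fail, and the canonical bundle has to be corrected by a divisor which
accounts for the branching and for the boundary. The corrected statement is due
to Cadorel, Diverio and Guenancia \cite{CDG}.

The model case is that of a projective manifold $\X$ with a reduced divisor $D$
whose complement is uniformized by a bounded domain. The conclusion is then that
$K_{\X}+D$ is big. In \cite{CDG} this is deduced from the curvature of a singular
metric. Here we write down sections of multiples of $K_{\X}+D$ and check directly
that there are enough of them.

\subsection{Main results}
We prove Theorems A and B of \cite{CDG}. The terminology is taken from that
paper and is recalled below. In particular, covers are connected and Galois.

\medskip
$\bullet$ \textsc{The bigness criterion.}
An \'etale cover of $\X\setminus D$ has a local degree
$m_i\in\mathbb N^*\cup\{\infty\}$ around each component $D_i$ of $D$. Its
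\emph{covering divisor} is $\Delta_{\X}=\sum_i(1-\frac1{m_i})D_i$.

\begin{bigthm}\label{thmA}
Let $D$ be a reduced divisor in a compact connected complex manifold $\X$. If
$\X\setminus D$ has an \'etale cover which is a weakly Bergman manifold, then
$K_{\X}+\Delta_{\X}$ is big.
\end{bigthm}

In \cite{CDG}, $\X$ is also required to be K\"ahler. Theorem~\ref{criterion}
below covers normal spaces as well, with the same proof.

\medskip
$\bullet$ \textsc{Subvarieties of quotients.}
A connected complex manifold is \emph{of bounded type} if it has a bounded
strictly plurisubharmonic (psh) function, which need not be continuous. Bounded
domains are the basic examples.

\begin{bigthm}\label{thmB}
Let $\X$ be a normal compact complex space with a K\"ahler resolution, and let
$X=\X\setminus D$ be a Zariski open subset which is a quotient
$p\colon\Omega\to X$ of a manifold of bounded type, as in
Assumption~\ref{setting}. Let $V\subset\X$ be an irreducible closed subvariety
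not contained in $D\cup\Sing(p)$, and let $\widehat V\to V$ be any resolution.
Then the covering divisor $\Delta_{\widehat V}$ induced by $p$ lies over
$D\cup\Sing(p)$, and $K_{\widehat V}+\Delta_{\widehat V}$ is big.
\end{bigthm}

The $\mathbb Q$-factorial variant \cite[Theorem 3.2]{CDG} is contained in
Theorem~\ref{general}. The curvature estimate and the hyperbolicity criterion
that form Theorems C and D of \cite{CDG} are not treated here.

\subsection{Comparison with earlier proofs}
$\mbox{}$

$\bullet$ The proof in \cite{CDG} descends the Bergman kernel of the cover to a
singular metric. It extends this metric across the boundary by comparison with
the kernels of local models, and then applies Boucksom's bigness criterion
\cite{Bou02}. That criterion is the deep ingredient: it rests on the
approximation of positive currents, holomorphic Morse inequalities and the
Calabi--Yau theorem. We use none of these results, and nothing of comparable
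depth takes their place. Theorem~\ref{thmA} needs only the mean value
inequality, removable singularities and the implicit function theorem.

\smallskip
$\bullet$ Our method descends from Gromov's use of Poincar\'e series
\cite[\S 3.2]{Gro91}, which is presented in \cite[Chapter 13]{Kol95}. Boucksom
and Diverio remark at the end of \cite[\S 2]{BD21} that it can replace
\cite{Bou02} in the compact \'etale case. The underlying idea is that the values
of a form along a fibre of the cover can be recovered from their symmetric
functions. This idea is not ours, and a generating function serves a similar
purpose already in Siegel's work on modular forms \cite{Sie39}.

The Gromov--Koll\'ar criterion concerns a compact base with generically large
fundamental group, so it does not apply to our situation. We make three changes.
Power sums are replaced by a product, whose zeros display the values at once.
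The global hypothesis is replaced by an argument with $n+1$ forms in one chart.
Finally, a mean value estimate bounds the poles along the boundary by the
covering divisor.

\smallskip
$\bullet$ For Theorem~\ref{thmB} one must also produce $L^2$ forms on a cover of
$V$. Here we follow \cite[\S 2]{BD21}, as does \cite{CDG}. The short argument is
given in full in Lemma~\ref{forms}, starting from Demailly's $L^2$ existence
theorem.

\subsection{Outline of the proof}
Let $s$ be an $L^2$ holomorphic form of top degree on a cover
$q\colon M\to Y^\circ$. Its values along a fibre are square summable, so that
\[
\prod_{y\in q^{-1}(x)}\bigl(1+t\,s(y)^2\bigr)
\]
is an entire function of $t$. The coefficient of $t^k$ is a $2k$-canonical form
on $Y^\circ$, with poles bounded by $2k$ times the covering divisor. The
coefficients determine the zeros of the product, and the zeros determine the
values of $s^2$. Hence, if ratios of $L^2$ forms give coordinates somewhere on
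$M$, the coefficients include $\dim M+1$ algebraically independent forms. This
is bigness.

\subsection{Organization of the paper}
$\mbox{}$

$\bullet$ \S\,\ref{sec:criterion} contains the definitions and the proof of
Theorem~\ref{thmA}.

$\bullet$ \S\,\ref{sec:quotients} deduces Theorem~\ref{thmB} and lists some
consequences.

\section{The bigness criterion}\label{sec:criterion}

In this section $Y$ is a connected normal compact complex space of dimension
$n\ge1$, $Y^\circ\subset Y_{\reg}$ is a non-empty Zariski open subset of $Y$,
and $q\colon M\to Y^\circ$ is an \'etale cover. We write $\D$ for the unit disc
and $dz$ for $dz_1\wedge\dots\wedge dz_n$.

\subsection{Covering divisors}\label{sub:divisor}
Let $D_i$ be the components of codimension one of $Z=Y\setminus Y^\circ$. Call a
point of $D_i$ \emph{general} if $Y$ and $Z$ are both smooth there. Such a point
is the centre of an \emph{adapted chart} $\D^n$, in which $Z=\{z_1=0\}$. As $q$
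is Galois, all components of $q^{-1}(\D^*\times\D^{n-1})$ have the same degree
$m_i\in\mathbb N^*\cup\{\infty\}$. This degree does not depend on the general
point, since the general points of $D_i$ form a connected set.

\begin{defi}
The \emph{covering divisor} of $q$ is $\Delta=\sum_i(1-\frac1{m_i})D_i$, where
$\frac1\infty=0$.
\end{defi}

Restricting $q$ to a smaller Zariski open set does not change $\Delta$, because
the new components have $m_i=1$.

When $k\Delta$ is integral, we put
$H^0(Y,k(K_Y+\Delta))=H^0(Y_{\reg},K_{Y_\reg}^{\otimes k}(k\Delta))$. The points
of $Z$ which are not general points of any $D_i$ form an analytic set of
codimension at least two in $Y$. By Riemann's extension theorems, a holomorphic
$k$-canonical form on $Y^\circ$ therefore belongs to this space as soon as it
can be written
\begin{equation}\label{growth}
g(z)\,dz^{\otimes k}\quad\text{with}\quad
g(z)=O\bigl(|z_1|^{-k(1-1/m_i)}\bigr)
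\end{equation}
near the centre of every adapted chart. We say that $K_Y+\Delta$ is \emph{big}
if $\limsup_k k^{-n}h^0(Y,k(K_Y+\Delta))>0$. Since $Y$ is normal, this is the
usual notion whenever $K_Y+\Delta$ is $\mathbb Q$-Cartier.

\subsection{Square integrable forms}\label{sub:bergman}
An $n$-form $s=f\,dz$ defines the measure $|s|^2=|f|^2d\lambda$, where $\lambda$
is Lebesgue measure, and this does not depend on the coordinates. Let
$\mathcal H(M)$ be the Hilbert space of holomorphic $n$-forms on $M$ with
$\|s\|^2=\int_M|s|^2<\infty$. The only property of $M$ that we need is:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.84\textwidth}{there are $s_0,\dots,s_n\in\mathcal H(M)$ and $y_0\in M$
such that $s_0(y_0)\neq0$ and $s_1/s_0,\dots,s_n/s_0$ are local coordinates at
$y_0$.}
\end{equation}

Let $(b_j)_{j\ge0}$ be an orthonormal basis of $\mathcal H(M)$, written locally
as $b_j=h_j\,dz$. The manifold $M$ is \emph{weakly Bergman} if
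$\mathcal H(M)\ne0$ and $i\partial\dbar\log\sum_j|h_j|^2$ is smooth and positive
definite on a non-empty open set. It is classical that this implies \eqref{star},
cf.\ \cite[\S 4.10]{Kob98}. Indeed, take $y_0$ in that open set with
$\sum_j|h_j(y_0)|^2>0$, and choose the basis so that $b_j(y_0)=0$ for $j\geq1$.
With $u_j=b_j/b_0$, the positive definite form equals
$i\sum_{j\ge1}du_j\wedge d\bar u_j$ at $y_0$. So $n$ of the $du_j$ are
independent at $y_0$.

We also recall the mean value inequality. If $g$ is holomorphic on a polydisc
$P$ with centre $a$, then
\begin{equation}\label{mean}
|g(a)|^2\le\frac1{\lambda(P)}\int_P|g|^2d\lambda.
\end{equation}
Hence, for a compact subset $L$ of an open set $W\subset\C^n$, there is a
constant $C$ such that every family $(g_\alpha)$ of holomorphic functions on $W$
satisfies
\begin{equation}\label{normal}
\sum_\alpha\sup_L|g_\alpha|^2\le C\sum_\alpha\int_W|g_\alpha|^2d\lambda.
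\end{equation}

\subsection{Statement and proof}
By \S\,\ref{sub:bergman}, Theorem~\ref{thmA} is the case $Y=\X$,
$Y^\circ=\X\setminus D$ of the following result.

\begin{thm}\label{criterion}
If $M$ satisfies \eqref{star}, then $K_Y+\Delta$ is big.
\end{thm}

\begin{proof}
The first two steps concern an arbitrary form $s\in\mathcal H(M)$.

\medskip\noindent
\textbf{Step 1. The product.}
Over a chart $(U,z)$ of $Y^\circ$, write $s=f\,q^*dz$ with $f$ holomorphic on
$q^{-1}(U)$. Set
\[
\rho(z)=\sum_{y\in q^{-1}(z)}|f(y)|^2,\qquad
E(t,z)=\prod_{y\in q^{-1}(z)}\bigl(1+t\,f(y)^2\bigr)
      =1+\sum_{k\ge1}e_k(z)\,t^k .
\]
The cover is trivial over any polydisc $P\subset U$, and the branches $f_\alpha$
of $f$ on $P$ satisfy
\begin{equation}\label{branches}
\sum_\alpha\int_P|f_\alpha|^2d\lambda=\int_{q^{-1}(P)}|s|^2\le\|s\|^2 .
\end{equation}
By \eqref{normal}, the series $\sum f_\alpha^2$ converges normally on compact
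subsets of $P$. Thus $E$ is holomorphic on $\C\times U$. Its coefficient $e_k$
is the $k$-th elementary symmetric function of the $f_\alpha^2$, so
\begin{equation}\label{ek}
|e_k|\le\rho^k .
\end{equation}
Since $e_k$ is homogeneous of degree $2k$ in the $f_\alpha$, the expressions
$e_k\,dz^{\otimes 2k}$ glue to a holomorphic $2k$-canonical form $\sigma_k(s)$
on $Y^\circ$.

\medskip\noindent
\textbf{Step 2. The poles.}
Take an adapted chart at a general point of $D_i$, and put $m=m_i$ and
$U=\D^*\times\D^{n-1}$. We claim that
\begin{equation}\label{rho}
\rho(z)\le C\,|z_1|^{-2(1-1/m)}\qquad
\text{for $z\in U$ with $\max_j|z_j|<\tfrac12$.}
\end{equation}

If $m=\infty$, let $P\subset U$ be the polydisc with centre $z$ and radii
$(|z_1|,\frac12,\dots,\frac12)$. Then \eqref{mean} and \eqref{branches} give
$\rho(z)\le\|s\|^2/\lambda(P)=C|z_1|^{-2}$.

If $m<\infty$, each component of $q^{-1}(U)$ is a copy of $\D^*\times\D^{n-1}$
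on which $q(w)=(w_1^m,w_2,\dots,w_n)$. Write $s=g_\beta(w)\,dw$ on the component
with index $\beta$, so that $\sum_\beta\int|g_\beta|^2d\lambda\le\|s\|^2$. Being
square integrable, $g_\beta$ has no negative powers of $w_1$ in its Laurent
expansion, and so it extends to $\D^n$. On this component
$f=g_\beta/(m\,w_1^{m-1})$. The point $z$ has $m$ preimages there, and all of
them lie in $L=\{w:\max_j|w_j|\le2^{-1/m}\}$. Therefore
\[
\rho(z)\le\frac1m\,|z_1|^{-2(1-1/m)}\sum_\beta\sup_L|g_\beta|^2 ,
\]
and the sum is finite by \eqref{normal}. This proves \eqref{rho}.

Combining \eqref{ek}, \eqref{rho} and \eqref{growth}, we obtain
\begin{equation}\label{sections}
\sigma_k(s)^{\otimes N/k}\in H^0\bigl(Y,2N(K_Y+\Delta)\bigr)
\quad\text{whenever $k\mid N$ and $N\Delta$ is integral.}
\end{equation}

\medskip\noindent
\textbf{Step 3. Independence.}
Let $s_0,\dots,s_n$ and $y_0$ be as in \eqref{star}. Identify a small
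neighbourhood of $y_0$ with its image $U\subset Y^\circ$, and use the
coordinates $z_j=s_j/s_0$ on $U$. Put $z_0=1$. On this sheet we then have
$s_j=z_j\,h(z)\,dz$ for $0\le j\le n$, where $h$ has no zero. Let
$E_j=1+\sum_k e_{j,k}t^k$ be the product attached to $s_j$. Consider the family
of functions
\[
\mathcal F=\{\,t^ke_{j,k}(z)\ :\ 0\le j\le n,\ k\ge1\,\}
\quad\text{on }\C^*\times U .
\]
Let $r$ be the largest number of members of $\mathcal F$ whose differentials are
independent at some point. We claim that $r=n+1$.

Suppose that $r\le n$, and choose $r$ members whose differentials are
independent on a non-empty open set. A connected component $S$ of one of their
common level sets in this open set is a manifold of dimension $n+1-r>0$. By the
maximality of $r$, the differential of every member of $\mathcal F$ vanishes on
the tangent spaces of $S$. So every member of $\mathcal F$ is constant on $S$.
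For each $j$, the entire function
\[
\zeta\longmapsto E_j(\zeta t,z)=1+\sum_{k\ge1}t^ke_{j,k}(z)\,\zeta^k
\]
is therefore the same for all $(t,z)\in S$. It equals $1$ at the origin, so its
set of zeros is countable. One of its factors is $1+\zeta v_j(t,z)$, where
$v_j=t\,z_j^2h(z)^2$, so $-1/v_j$ is a zero whenever $v_j\ne0$. Thus $v_j$ takes
countably many values on the connected set $S$, and it is constant there. It
follows that the $z_j^2=v_j/v_0$ are constant on $S$. Then so is $z$, and so is
$t=v_0/h(z)^2$. This contradicts $\dim S>0$ and proves the claim.

Choose $F_0,\dots,F_n\in\mathcal F$ with independent differentials at some
point, and let $k_0,\dots,k_n$ be their degrees in $t$. Let $N$ be a common
multiple of the $k_a$ such that $N\Delta$ is integral. The image of
$(F_0,\dots,F_n)$ has non-empty interior in $\C^{n+1}$. The same holds for the
image of $(F_0^{N/k_0},\dots,F_n^{N/k_n})$, so these powers are algebraically
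independent. By \eqref{sections}, we have $F_a^{N/k_a}=t^Ng_a(z)$, where
$g_a\,dz^{\otimes2N}$ is the restriction to $U$ of a section $\tau_a$ of
$2N(K_Y+\Delta)$. The monomials of any given degree $\ell$ in
$\tau_0,\dots,\tau_n$ are thus linearly independent, and
\[
h^0\bigl(Y,2N\ell\,(K_Y+\Delta)\bigr)\ge\binom{n+\ell}{n}\ge\frac{\ell^n}{n!}
\qquad\text{for all }\ell\ge1.\qedhere
\]
\end{proof}

\section{Quotients of manifolds of bounded type}\label{sec:quotients}

\subsection{The general statement}

\begin{assumption}\label{setting}
The space $\X$ is reduced, irreducible and compact, and $X=\X\setminus D$ is a
dense Zariski open subset. We are given a manifold $\Omega$ of bounded type and
a group $\Gamma\subset\operatorname{Aut}(\Omega)$ acting properly
discontinuously, with $X=\Gamma\backslash\Omega$. The quotient map is
$p\colon\Omega\to X$, and $\Sing(p)$ is the image of the set of points where $p$
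is not a local biholomorphism. The set $X^\circ=X\setminus\Sing(p)$ is Zariski
open in $\X$.
\end{assumption}

The last condition is automatic if $D=\emptyset$. It is implicit in \cite{CDG},
where it is needed for the covering divisors to be defined. Note that $X^\circ$
is smooth and that $p$ is an \'etale cover over it.

Let $Y$ be a connected normal compact complex space, and let $\nu\colon Y\to\X$
be a holomorphic map whose image meets $X^\circ$. Put
$Y^\circ=Y_{\reg}\cap\nu^{-1}(X^\circ)$, and let $M$ be a connected component of
$Y^\circ\times_X\Omega$. Then $M\to Y^\circ$ is an \'etale cover, whose group is
the stabilizer of $M$ in $\Gamma$. Its covering divisor $\Delta_Y$ is the one
\emph{induced by $p$}. It does not depend on the choice of $M$, because $\Gamma$
permutes the components transitively. It lies over $D\cup\Sing(p)$, because $Y$
is smooth in codimension one.

\begin{thm}\label{general}
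If $\nu$ is generically immersive and $Y$ is bimeromorphic to a compact K\"ahler
manifold, then $K_Y+\Delta_Y$ is big.
\end{thm}

The proof uses two standard theorems of Demailly.

\begin{enumerate}
\item[(D1)] \cite[Th\'eor\`eme 1.5]{Dem82} A Zariski open subset of a compact
K\"ahler manifold carries a complete K\"ahler metric.
\item[(D2)] \cite[Th\'eor\`eme 5.1]{Dem82} Let $(M,\omega)$ be a complete
K\"ahler manifold of dimension $n$. Let $\psi$ be a psh function, possibly
singular, with $i\partial\dbar\psi\ge c\,\omega$ for a positive continuous
function $c$. If $v$ is a $\dbar$-closed $(n,1)$-form with
$\int_Mc^{-1}|v|_\omega^2e^{-\psi}dV_\omega<\infty$, then $v=\dbar u$ for an
$(n,0)$-form $u$ with $\int_M|u|^2e^{-\psi}<\infty$.
\end{enumerate}

\begin{lem}[{cf.\ \cite[\S 2]{BD21}}]\label{forms}
A complete K\"ahler manifold $M$ of bounded type satisfies \eqref{star}.
\end{lem}

\begin{proof}
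Let $\varphi$ be bounded and strictly psh on $M$. Take coordinates $z$ centred
at any point $y_0$, and a smooth function $\chi$ with compact support in the
chart and equal to $1$ near $y_0$. The function $\chi\log|z|^2$ is psh near
$y_0$, smooth elsewhere, and compactly supported. So for $A$ large,
\[
\psi=A\varphi+(n+1)\,\chi\log|z|^2
\]
is strictly psh on $M$. It is bounded above, and locally bounded away from $y_0$.

Put $z_0=1$ and $\eta_j=\chi z_j\,dz$ for $0\le j\le n$. The form $\dbar\eta_j$
is smooth, with compact support in $M\setminus\{y_0\}$. Hence (D2) gives $u_j$
with $\dbar u_j=\dbar\eta_j$ and $\int_M|u_j|^2e^{-\psi}<\infty$. The form
$s_j=\eta_j-u_j$ is holomorphic, and it belongs to $\mathcal H(M)$ because
$\psi$ is bounded above. Near $y_0$, the form $u_j$ is holomorphic and
$|u_j|^2|z|^{-2(n+1)}$ is integrable, so $u_j$ vanishes to order at least two at
$y_0$. Thus $s_j=(z_j+O(|z|^2))\,dz$, which gives \eqref{star}.
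\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume $\dim Y\geq1$. Shrink $Y^\circ$ so that $\nu$ is an immersion on
it, and so that it is isomorphic to a Zariski open subset of a compact K\"ahler
manifold. This does not change $\Delta_Y$. By (D1), $Y^\circ$ has a complete
K\"ahler metric, and so does its cover $M$. The projection $M\to\Omega$ is an
immersion, so $M$ is of bounded type. Now apply Lemma~\ref{forms} and
Theorem~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $V$ meets the smooth set $X^\circ$, it has a strict transform $V'$ in the
K\"ahler resolution of $\X$. Resolving $V'$ by blow-ups with smooth centres
gives a compact K\"ahler manifold bimeromorphic to $\widehat V$. So
Theorem~\ref{general} applies to the map $\widehat V\to\X$.
\end{proof}

\begin{rem}
As usual, we took the resolution of $\X$ to be an isomorphism over $\X_{\reg}$.
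Theorem~\ref{thmB} remains true if it is an arbitrary K\"ahler modification. In
that case $V$ is still the image of a compact K\"ahler manifold, and any such
image is bimeromorphic to a compact K\"ahler manifold \cite{Var89}.
\end{rem}

\subsection{Some consequences}
\begin{enumerate}
\item \textsc{[The model case]}
If $\X\setminus D$ is uniformized by a bounded domain in $\C^n$, the forms
$dz,z_1dz,\dots,z_ndz$ give \eqref{star}. Since $\Delta_{\X}\le D$, the line
bundle $K_{\X}+D$ is big. No $\dbar$-equation has to be solved in this case.

\smallskip
\item \textsc{[Singular models]}
If $Y$ is $\mathbb Q$-factorial and has a K\"ahler resolution,
Theorem~\ref{general} is \cite[Theorem 3.2]{CDG}.

\smallskip
\item \textsc{[Bounded domains]}
If $\Omega$ is a bounded domain, the K\"ahler hypothesis can be dropped from
Theorem~\ref{thmB} as well. Indeed, Theorem~\ref{criterion} applies to the cover
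$p^{-1}(X^\circ)\to X^\circ$, so $\X$ is Moishezon. Subvarieties of Moishezon
spaces are Moishezon, hence bimeromorphic to projective manifolds
\cite[\S 3]{Uen75}. Thus Theorem~\ref{general} applies to $\widehat V$.
\end{enumerate}

\end{document}
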